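\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}

\title[A short classification of $\SO^+(p,q)$-invariant valuations]{A short proof of the classification of valuations invariant under indefinite orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernig and Faifman classified the continuous and the generalized translation-invariant valuations that are invariant under $\SO^+(p,q)$, and determined their Klain functions. We give a short proof of these results in all signatures and both parities. An invariant valuation is shown to be encoded by one homogeneous scalar distribution, which is locally a function of the quadratic form. The dimensions are read off from this description, the Klain functions come from mixed volumes with complex ellipsoids, and continuity is decided by the degree of homogeneity.
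\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Background}

\subsubsection{Valuations}

A complex-valued function $\phi$ on the convex bodies of $\R^n$ is a valuation if $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is convex. We write $\Val_k$ for the space of continuous, translation-invariant, $k$-homogeneous valuations, and $\Val_k^{-\infty}$ for the larger space of generalized ones. The signs $+$ and $-$ mark the even and odd parts. By Hadwiger's theorem, the rotation-invariant elements of $\Val_k$ are the multiples of the $k$-th intrinsic volume \cite{schneider}.

\subsubsection{Specific background}

Let $n=p+q$, let $Q=x_1^2+\dots+x_p^2-x_{p+1}^2-\dots-x_n^2$, and let $G=\SO^+(p,q)$ be the identity component of its isometry group $\OO(p,q)$. For the Lorentz group, Alesker and Faifman \cite{AF} found all invariant continuous valuations and all even invariant generalized valuations. Bernig and Faifman \cite{BF} then settled every signature and both parities. Their classification underlies the Crofton formulas of \cite{faifman, BFS3} and the uniqueness theorems for intrinsic volumes of pseudo-Riemannian manifolds \cite{BFS1, BFS2}.

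\subsection{Results of the present paper}

We give a new proof of the three theorems that make up this classification, namely \cite[Theorems 1, 2 and 3]{BF}. For $n\geq2$, the number of connected components of $\{Q\neq0\}$ is
\begin{displaymath}
d(p,q)=\begin{cases}
1 & \min(p,q)=0,\\
2 & \min(p,q)\geq 2,\\
3 & \min(p,q)=1,\ n\geq3,\\
4 & p=q=1.
\end{cases}
\end{displaymath}

\begin{MainTheorem}\label{thm_cont}
If $k\in\{0,n\}$ or $Q$ is definite, then $\dim\Val_k^G=1$ and the invariant valuations are even. If $Q$ is indefinite, then
\begin{displaymath}
\Val_k^G=0\quad (1\leq k\leq n-2),\qquad \dim\Val_{n-1}^G=d(p,q).
\end{displaymath}
In the latter case the even part of $\Val_{n-1}^G$ equals $\Val_{n-1}^{\OO(p,q)}$ and has dimension $2$, and the odd part has dimension $d(p,q)-2$.
\end{MainTheorem}

\begin{MainTheorem}\label{thm_gen}
If $k\in\{0,n\}$ or $Q$ is definite, then $\dim(\Val_k^{-\infty})^G=1$ and the invariant valuations are even. If $Q$ is indefinite and $1\leq k\leq n-1$, then
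\begin{displaymath}
\dim(\Val_k^{-\infty})^G=d(p,q).
\end{displaymath}
In the latter case the even part equals $(\Val_k^{-\infty})^{\OO(p,q)}$ and has dimension $2$, and the odd part has dimension $d(p,q)-2$.
\end{MainTheorem}

For $E\in\Gr_k(\R^n)$, let $\det Q|_E$ be computed in a Euclidean orthonormal basis of $E$. For $\max(0,k-q)\leq a\leq\min(k,p)$, put $\kappa_a(E)=|\det Q|_E|^{1/2}$ if $Q|_E$ has signature $(a,k-a)$, and $\kappa_a(E)=0$ otherwise.

\begin{MainTheorem}\label{thm_klain}
Every $\phi\in(\Val_k^{+,-\infty})^G$ has a Klain function of the form $\sum_a c_a\kappa_a$. Such a sum is the Klain function of an element of $\Val_k^{+,-\infty}$ exactly when
\begin{equation}\label{eq_recurrence}
c_{a-1}+c_{a+1}=0\qquad\text{for }\max(0,k-q)<a<\min(k,p).
\end{equation}
\end{MainTheorem}

The proof runs as follows. Put $m=n-k$. The mixed volume $V(\bullet[k],K[m])$ is determined by the $m\times m$ minors of the Hessian of the support function of $K$. By duality, every $\phi\in\Val_k^{-\infty}$ has such a tensor of minors $T_\phi$, now with distributional entries. We show that for invariant $\phi$,
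\begin{equation}\label{eq_main}
T_\phi=uM,
\end{equation}
where $M(\xi)$ is the $Q$-Gram determinant of $(\xi,v_1,\dots,v_m)$, and $u$ is locally $f(Q)$ for a distribution $f$ on the line of degree $-1-\frac m2$. The point is that $M$ does not vanish on the light cone, and that one argument proves \eqref{eq_main} on and off the cone. All three theorems follow quickly from this formula.

Let us compare this with earlier work. To our knowledge, the only previous proof is the one in \cite{BF}. It classifies invariant forms on the open orbits, extends them meromorphically, bounds the forms supported on the light cone through a filtration by normal order, and then checks which forms are closed. The Klain functions are obtained there by induction from a computation in $\R^{2,2}$. The continuous case is reduced to \cite{AF}, whose proof uses estimates on double cones and group cohomology. The later classification of curvature measures in \cite{BFS2} follows the same method on the light cone. None of these steps is needed here, and we use no earlier result on invariant valuations. The general facts that we quote are listed in Section \ref{sec_basic}. The theory of Klain--Schneider continuous valuations, which \cite{BF} develops as a separate topic, is neither used nor reproved.

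Several ingredients are borrowed. The tensor $T_\phi$ is the defining current of \cite{AB} written in coordinates; see also \cite{FW}. Writing invariant distributions as functions of $Q$ goes back to Meth\'ee and Tengstrand \cite{methee, teng1}, and covariant vector-valued distributions were studied in \cite{teng2}. Homogeneous distributions on the line also enter \cite{BF, BFS2}. The deformation of $Q$ into the complex domain is that of Gelfand and Shilov \cite{GS}; complex-valued intrinsic volumes appear in \cite{BFS1}, and Crofton measures depending analytically on the metric in \cite{BFS3}. In degree $n-1$, the invariant valuations were interpreted as mixed volumes with hyperboloids in \cite{AF}. Our test bodies in Section \ref{sec_cont} are a local and smooth substitute for the double cones of that paper.

\subsection*{Plan of the paper}

Section \ref{sec_basic} fixes notation and contains the linear algebra. Formula \eqref{eq_main} is proved in Section \ref{sec_tensor}. Theorems \ref{thm_gen}, \ref{thm_klain} and \ref{thm_cont} are deduced in Sections \ref{sec_dim}, \ref{sec_klain} and \ref{sec_cont}, respectively.

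\section{Basic definitions}\label{sec_basic}

The spaces $\Val_0^{-\infty}=\Val_0$ and $\Val_n^{-\infty}=\Val_n$ are spanned by the Euler characteristic and the volume, so the theorems are immediate for $k\in\{0,n\}$. From now on,
\begin{displaymath}
1\leq k\leq n-1,\qquad m=n-k,\qquad \lambda=1+\tfrac m2.
\end{displaymath}
We identify $\R^n$ with its dual by the Euclidean form $P=\langle\bullet,\bullet\rangle$, and $S$ is the unit sphere. Quadratic forms are identified with symmetric bilinear forms. Orthogonal complements with respect to $P$ and $Q$ are written $E^\perp$ and $E^Q$.

\subsection{Linear algebra}

Let $\mathcal B$ be the space of complex-valued quadratic forms on $\Lambda^m\R^n$. For $T\in\mathcal B$ and $v=(v_1,\dots,v_m)\in(\R^n)^m$, we abbreviate $T(v)=T(v_1\wedge\dots\wedge v_m)$. A quadratic form $A$ on $\R^n$ induces $\Lambda^mA\in\mathcal B$, whose matrix consists of the $m\times m$ minors of $A$. Thus $\Lambda^mA(v)=\det(A(v_i,v_j))$. For $\xi\neq0$, define $M_A(\xi)\in\mathcal B$ by
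\begin{displaymath}
M_A(\xi)(e)=(\Lambda^{m+1}A)(\xi\wedge e),\qquad e\in\Lambda^m\R^n,
\end{displaymath}
and put $M=M_Q$. Let $W_\xi\subset\mathcal B$ be the complex span of the forms $\langle e,\bullet\rangle^2$ with $e\in\Lambda^m\xi^\perp$ decomposable. Rotations permute these spaces, so they form a smooth vector bundle $W$ over $\R^n\setminus0$.

\begin{Lemma}\label{lem_W}
\begin{enumerate}
\item $W_\xi$ is the span of the forms $\Lambda^mA$ with $A(\xi,\bullet)=0$, where $A$ may be taken real or complex.
\item For $T\in W_\xi$, the value $T(v)$ is a quadratic form in $\xi\wedge v_1\wedge\dots\wedge v_m$. If it vanishes for all $v$, then $T=0$.
\item $M_A(\xi)\in W_\xi$ for every diagonal $A$, and $M(\xi)\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For real $A$, diagonalization gives $\Lambda^mA\in W_\xi$. The complex case follows because $\Lambda^mA$ is polynomial in $A$. Conversely, $\langle w_1\wedge\dots\wedge w_m,\bullet\rangle^2=\Lambda^m\big(\sum_i\langle w_i,\bullet\rangle^2\big)$.

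(2) For $e\in\Lambda^m\xi^\perp$ we have $|\xi|^2\langle e,e'\rangle=\langle\xi\wedge e,\xi\wedge e'\rangle$, which gives the first claim. If $T=\sum_jc_j\langle e_j,\bullet\rangle^2$ with $e_j$ decomposable, then the squared Hilbert--Schmidt norm of $T$ is $\sum_j\bar c_jT(e_j)$. This gives the second.

(3) The form $\Lambda^{m+1}A$ is a combination of the $\langle e_I,\bullet\rangle^2$, where $e_I$ runs over the standard basis of $\Lambda^{m+1}\R^n$. Now $\langle e_I,\xi\wedge e\rangle=\langle\iota_\xi e_I,e\rangle$, and the contraction $\iota_\xi e_I$ is a decomposable element of $\Lambda^m\xi^\perp$. Finally, since $2\leq m+1\leq n$, the vector $\xi$ lies in a $Q$-non-degenerate subspace of dimension $m+1$; if $Q(\xi)=0$, first place it in a hyperbolic plane. Hence $M(\xi)\neq0$.
\end{proof}

Part (2) is the familiar principle that sectional curvatures determine a curvature tensor.

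The Lie algebra $\g$ of $G$ acts on $\mathcal B$ by $(X\cdot T)(e)=\frac{d}{ds}\big|_{s=0}T(\exp(sX)e)$. For every $\xi\neq0$, null or not,
\begin{equation}\label{eq_orbit}
\g\xi=\xi^Q=\ker d_\xi Q.
\end{equation}
Indeed, if $y\in\xi^Q$ and $Q(x,\xi)=1$, then $Q(x,\bullet)y-Q(y,\bullet)x\in\g$ maps $\xi$ to $y$. In particular, the stabilizers $\g_\xi=\{X\in\g:X\xi=0\}$ form a smooth vector bundle over $\R^n\setminus0$.

\begin{Lemma}\label{lem_key}
For every $\xi\neq0$, the elements of $W_\xi$ annihilated by $\g_\xi$ are exactly the multiples of $M(\xi)$.
\end{Lemma}

\begin{proof}
Clearly $\g_\xi$ annihilates $M(\xi)$. Let $T\in W_\xi$ be annihilated by $\g_\xi$, and consider
\begin{displaymath}
r(v)=\frac{T(v)}{M(\xi)(v)}.
\end{displaymath}
This function is defined on the non-empty open set of those $v$ for which the space $E=\Span(\xi,v_1,\dots,v_m)$ is non-degenerate of dimension $m+1$. By Lemma \ref{lem_W}(2), it depends only on $E$. So its derivative at $v$ in a direction $(w_1,\dots,w_m)\in E^m$ vanishes.

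Now let $w_1,\dots,w_m\in E^Q$. Define a linear map $B$ by $B\xi=0$, $Bv_i=w_i$ and $B|_{E^Q}=0$. Its $Q$-adjoint $B^*$ vanishes on $E$. Hence $X=B-B^*$ lies in $\g_\xi$ and satisfies $Xv_i=w_i$, and the derivative of $r$ vanishes in this direction as well.

Since $\R^n=E\oplus E^Q$, the function $r$ is locally constant. Thus for some $c$ the polynomial $T(v)-cM(\xi)(v)$ vanishes on an open set, hence identically. By Lemma \ref{lem_W}(2), $T=cM(\xi)$.
\end{proof}

\subsection{Homogeneous distributions}

Let $\mathcal H$ be the space of distributions on $\R$ that are homogeneous of degree $-\lambda$, that is, $tf'=-\lambda f$. It has dimension $2$, with basis
\begin{displaymath}
f_\pm=(t\pm i0)^{-\lambda}=\lim_{\epsilon\to0^+}(t\pm i\epsilon)^{-\lambda};
\end{displaymath}
see \cite[Chapter I, \S3]{GS} or \cite[Section 3.2]{hormander}. Both $f_+$ and $f_-$ equal $t^{-\lambda}$ on $t>0$. If $\lambda$ is not an integer, no non-zero element of $\mathcal H$ is supported at $0$. Complex powers always refer to the principal branch.

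\subsection{Smooth and generalized valuations}\label{subsec_facts}

Let $\mathcal K_+$ be the set of convex bodies with smooth boundary of positive curvature; it is dense in the space of all convex bodies. Functions $h$ on $S$ are extended $1$-homogeneously to $\R^n\setminus0$, and $D^2h$ is the Hessian of the extension. Thus $D^2h(\xi)(\xi,\bullet)=0$.

We use the basic theory of mixed volumes and polarization from \cite[Sections 2.5, 5.1, 5.3 and 6.3]{schneider}. Mixed volumes extend multilinearly and continuously from support functions to smooth complex-valued functions on $S$. For such a function $h$, put
\begin{displaymath}
\Phi_h=V(\bullet[k],h[m])\in\Val_k.
\end{displaymath}
We also use the following standard facts. None of them involves $Q$.

\smallskip
\noindent(F1) The space $\Val_m^\infty$ of smooth valuations consists of the integrals $K\mapsto\int_{N(K)}\omega$ over the normal cycle, where $\omega$ is a smooth translation-invariant form of bidegree $(m,n-1-m)$ on $\R^n\times S$. It carries the quotient Fr\'echet topology \cite{alesker_man}. By definition, $\Val_k^{-\infty}$ is its dual, with the weak topology.

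\smallskip
\noindent(F2) The Alesker product embeds $\Val_k$ into $\Val_k^{-\infty}$, equivariantly under linear maps of determinant $\pm1$ \cite[Proposition 8.1.2]{alesker_fourier}. We multiply the pairing by $\binom nk$ and reflect one argument in the origin, which affects neither invariance nor parity. Then, by \cite[Lemma 3.1]{BF_polytope} and the symmetry and continuity of the pairing,
\begin{equation}\label{eq_pairing}
\langle\Phi_{h_K},\psi\rangle=\psi(K),\qquad\langle\phi,V(\bullet[m],K[k])\rangle=\phi(K)
\end{equation}
for all $K\in\mathcal K_+$, $\psi\in\Val_m^\infty$ and $\phi\in\Val_k$.

\smallskip
\noindent(F3) The Klain function of $\phi\in\Val_k^+$ is defined by $\phi|_E=\Kl_\phi(E)\vol_E$ for $E\in\Gr_k(\R^n)$. The map $\Kl$ extends to a weakly continuous, equivariant injection of $\Val_k^{+,-\infty}$ into the generalized sections of the bundle of densities on $k$-planes \cite[Proposition 4.4]{AF}. This fact is needed only for Theorem \ref{thm_klain}.

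\section{The Hessian tensor of a generalized valuation}\label{sec_tensor}

\subsection{Definition and basic properties}

For $K\in\mathcal K_+$, the normal cycle is the image of $S$ under $\xi\mapsto(\nabla h_K(\xi),\xi)$. Write a form as in (F1) as $\omega=\sum_{|I|=m}dx_I\wedge\gamma_I$, with $\gamma_I$ a form on $S$. Its pull-back to $S$ is
\begin{displaymath}
\sum_I(\Lambda^mD^2h_K)(e_I,w_I)\,d\xi,
\end{displaymath}
where $w_I$ is, up to sign, the tangent $m$-vector field Hodge dual to $\gamma_I$. Since $\xi$ is in the kernel of $D^2h_K(\xi)$, every linear combination of its $m\times m$ minors with smooth coefficients arises in this way. Therefore the formula
\begin{displaymath}
\psi_a(K)=\int_S\langle a(\xi),\Lambda^mD^2h_K(\xi)\rangle\,d\xi,\qquad K\in\mathcal K_+,
\end{displaymath}
defines a continuous surjection $a\mapsto\psi_a$ from $C^\infty(S,\mathcal B^*)$ onto $\Val_m^\infty$.

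\begin{Definition}
The Hessian tensor of $\phi\in\Val_k^{-\infty}$ is the $\mathcal B$-valued distribution on $S$ given by $\langle T_\phi,a\rangle=\langle\phi,\psi_a\rangle$. We extend it to $\R^n\setminus0$, homogeneously of degree $-m$.
\end{Definition}

\begin{Lemma}\label{lem_T}
\begin{enumerate}
\item The map $\phi\mapsto T_\phi$ is injective and weakly continuous. If a sequence $T_{\phi_j}$ converges in the sense of distributions, then $\phi_j$ converges in $\Val_k^{-\infty}$.
\item $T_{\Phi_h}=\Lambda^mD^2h$ for every $h\in C^\infty(S,\C)$.
\item $T_\phi$ is a generalized section of $W$.
\item If $|\det g|=1$, then $T_{g\phi}(\xi)(e)=T_\phi(g^t\xi)(g^te)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from the surjectivity of $a\mapsto\psi_a$ and the Banach--Steinhaus theorem. Part (2) holds for $h=h_K$, $K\in\mathcal K_+$, by \eqref{eq_pairing}. These support functions form an open subset of $C^\infty(S,\R)$, and both sides are polynomial in $h$, so (2) holds in general.

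For $\phi=\Phi_{h_K}$, part (3) follows from Lemma \ref{lem_W}(1), and (4) from $h_{gK}=h_K\circ g^t$. By \eqref{eq_pairing}, these valuations separate the points of $\Val_m^\infty$. By the Hahn--Banach theorem, their span is weakly dense in $\Val_k^{-\infty}$. Both (3) and (4) are weakly closed linear conditions, so they hold for all $\phi$.
\end{proof}

The groups $G$ and $\OO(p,q)$ are closed under transposition. So $\phi$ is invariant under one of them if and only if
\begin{equation}\label{eq_invariance}
T_\phi(g\xi)(ge)=T_\phi(\xi)(e)
\end{equation}
for all $g$ in that group. Likewise, $\phi$ is even if and only if $T_\phi(-\xi)=T_\phi(\xi)$. Note that $M$ satisfies \eqref{eq_invariance} for all $g\in\OO(p,q)$.

\subsection{Invariant Hessian tensors}

\begin{Proposition}\label{prop_scalar}
Let $\phi\in(\Val_k^{-\infty})^G$. Then $T_\phi=uM$ for a unique scalar distribution $u$ on $\R^n\setminus0$. If $U\subset\R^n\setminus0$ is an open cone in which the level sets of $Q$ are connected, then $u|_U=f\circ Q$ for a unique distribution $f$ on $Q(U)$, and $tf'=-\lambda f$.
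\end{Proposition}

\begin{proof}
Differentiating \eqref{eq_invariance} gives
\begin{displaymath}
\partial_{X\xi}T_\phi+X\cdot T_\phi=0,\qquad X\in\g.
\end{displaymath}
We may multiply such equations by smooth functions and add them. Hence the equation remains true when $X=X(\xi)$ is a smooth $\g$-valued function. If $X(\xi)\in\g_\xi$ for all $\xi$, the first term drops out. So $T_\phi$ is annihilated by the smooth bundle map
\begin{displaymath}
W_\xi\to\Hom(\g_\xi,\mathcal B),\qquad T\mapsto(X\mapsto X\cdot T).
\end{displaymath}
By Lemma \ref{lem_key}, the kernel of this map is, at every point, the line spanned by the nowhere vanishing section $M$. On a complementary subbundle of $W$ the map is injective in each fibre, so it has a smooth left inverse there. The component of $T_\phi$ in that subbundle therefore vanishes, and $T_\phi=uM$.

Since $M$ is invariant, $2$-homogeneous and nowhere zero, $u$ is unique, $G$-invariant and homogeneous of degree $-m-2=-2\lambda$. By \eqref{eq_orbit}, $u$ is annihilated by all smooth vector fields tangent to the level sets of the submersion $Q:\R^n\setminus0\to\R$. Taking $Q$ as one of the local coordinates, we get $u=f\circ Q$ locally \cite[Theorem 3.1.4$'$]{hormander}. The germ of $f$ is locally constant along each level set, so on $U$ these germs define a single distribution. Euler's equation for $u$ reads $2tf'=-2\lambda f$.
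\end{proof}

\section{Dimension of the space of invariant generalized valuations}\label{sec_dim}

\subsection{Construction of invariant valuations}

For $z\in\C\setminus(-\infty,1]$, the function $h_z=(Q+zP)^{1/2}$ is smooth on $S$ and holomorphic in $z$. For real $z>1$ it is the support function of an ellipsoid. With $A=Q+zP$,
\begin{displaymath}
D^2h_z(\xi)(v,w)=\frac1{h_z(\xi)}\left(A(v,w)-\frac{A(\xi,v)A(\xi,w)}{A(\xi,\xi)}\right).
\end{displaymath}
The bracket is a Schur complement in the $A$-Gram matrix of $(\xi,v_1,\dots,v_m)$. Taking determinants and using Lemma \ref{lem_W}, we obtain
\begin{equation}\label{eq_schur}
\Lambda^mD^2h_z=(Q+zP)^{-\lambda}M_{Q+zP}.
\end{equation}

\begin{Proposition}\label{prop_pm}
Let $Q$ be indefinite. The limits $\phi^\pm=\lim_{\epsilon\to0^+}\Phi_{h_{\pm i\epsilon}}$ exist in $\Val_k^{-\infty}$, and $T_{\phi^\pm}=(f_\pm\circ Q)M$. The valuations $\phi^+$ and $\phi^-$ are $\OO(p,q)$-invariant and linearly independent.
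\end{Proposition}

\begin{proof}
Zero is a regular value of $Q|_S$, so $(Q\pm i\epsilon)^{-\lambda}\to f_\pm\circ Q$ as distributions on $S$. Also $M_{Q\pm i\epsilon P}\to M$ in $C^\infty$. Now apply \eqref{eq_schur} and Lemma \ref{lem_T}. The limiting tensors satisfy \eqref{eq_invariance} for all $g\in\OO(p,q)$, and they are independent because $f_+$ and $f_-$ are.
\end{proof}

In degree $n-1$ there is a more elementary construction, as in \cite{AF}.

\begin{Lemma}\label{lem_area}
If $Q$ is indefinite, then $\dim\Val_{n-1}^G\geq d(p,q)$.
\end{Lemma}

\begin{proof}
Let $h$ be a constant multiple of $|Q|^{1/2}$ on each component of $\{Q\neq0\}$, and zero on the light cone. These functions are continuous, $1$-homogeneous and $G$-invariant, and they form a space of dimension $d(p,q)$. Let $\sigma_K$ be the surface area measure of $K$. Then $K\mapsto\int_Sh\,d\sigma_K=nV(K[n-1],h)$ belongs to $\Val_{n-1}^G$. By Minkowski's existence theorem, this valuation vanishes only if $h$ is linear. In that case $h=0$, since the light cone spans $\R^n$.
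\end{proof}

\subsection{Proof of Theorem \ref{thm_gen}}\label{subsec_cases}

Replacing $Q$ by $-Q$, we may assume that $p\geq q$. An invariant $\phi$ is determined by the distribution $u$ of Proposition \ref{prop_scalar}, and $\phi$ is even if and only if $u$ is.

\smallskip
\noindent\emph{The case $q=0$.} The level sets of $Q$ are spheres, so $u$ is a multiple of $Q^{-\lambda}$. Hence the $k$-th intrinsic volume spans the invariant valuations.

\smallskip
\noindent\emph{The case $q\geq2$.} All level sets of $Q$ in $\R^n\setminus0$ are connected, so $u=f\circ Q$ with $f\in\mathcal H$. Hence $\phi^+,\phi^-$ form a basis.

\smallskip
\noindent\emph{The case $q=1$, $p\geq2$.} Put $C_\pm=\{Q\leq0,\ \pm\xi_n>0\}$ and $U_\pm=\{Q>0\}\cup C_\pm$. The open cones $U_\pm$ cover $\R^n\setminus0$, and the level sets of $Q$ in each of them are connected. So $u$ is given by a pair $f_1,f_2\in\mathcal H$ with $f_1=f_2$ on $t>0$. Such pairs form a space of dimension $3$. The distribution $u$ is even exactly when $f_1=f_2$, and these pairs are realized by the span of $\phi^+,\phi^-$.

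It remains to realize one more pair. Choose $\rho\in C^\infty(S)$ equal to $1$ near $C_+\cap S$ and to $0$ near $C_-\cap S$, and put
\begin{displaymath}
\tilde h_\epsilon=\rho\,h_{i\epsilon}+(1-\rho)\,h_{-i\epsilon}.
\end{displaymath}
Near $C_\pm$ this function equals $h_{\pm i\epsilon}$. On $\{Q>0\}$ it converges to $Q^{1/2}$, locally uniformly with all derivatives, as do $h_{\pm i\epsilon}$. Hence $\Lambda^mD^2\tilde h_\epsilon$ converges to the tensor that equals $(f_\pm\circ Q)M$ on $U_\pm$. This tensor is $G$-invariant, because $G$ preserves $U_+$ and $U_-$. By Lemma \ref{lem_T}, the valuations $\Phi_{\tilde h_\epsilon}$ converge to an invariant valuation, and its pair is $(f_+,f_-)$.

\smallskip
\noindent\emph{The case $p=q=1$.} Here $k=m=1$ and $\lambda=\frac32$. Proposition \ref{prop_scalar} applies to the four half-planes $\{\pm\xi_1\pm\xi_2>0\}$. As $\lambda$ is not an integer, $u$ is determined by its restrictions to the four components of $\{Q\neq0\}$. On each of them it is a multiple of $|Q|^{-\lambda}$. So the dimension is at most $4$, and that of the even part at most $2$. Lemma \ref{lem_area} and Proposition \ref{prop_pm} give the reverse inequalities.

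\smallskip
In each indefinite case, the even part is thus spanned by the $\OO(p,q)$-invariant valuations $\phi^\pm$. Conversely, $\OO(p,q)$-invariant valuations are even, since $-\mathrm{Id}\in\OO(p,q)$. The dimension of the odd part follows by subtraction. \qed

\section{The image of the Klain map}\label{sec_klain}

\begin{Proposition}\label{prop_klain}
Let $Q$ be indefinite, and let $c=\omega_m/\binom nk$, where $\omega_m$ is the volume of the unit ball in $\R^m$. Then
\begin{displaymath}
\Kl_{\phi^\pm}=c\sum_a(\pm i)^{q-k+a}\kappa_a.
\end{displaymath}
\end{Proposition}

\begin{proof}
Let $E\in\Gr_k(\R^n)$, and let $\mu_1,\dots,\mu_m\in[-1,1]$ be the eigenvalues of $Q|_{E^\perp}$ with respect to $P$. For convex bodies $K\subset E$ and $L\subset\R^n$,
\begin{displaymath}
\binom nkV(K[k],L[m])=\vol_k(K)\vol_m(L|E^\perp),
\end{displaymath}
where $L|E^\perp$ is the orthogonal projection \cite[Theorem 5.3.1]{schneider}. Take for $L$ the ellipsoid with support function $h_z$, $z>1$. This gives
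\begin{displaymath}
\Kl_{\Phi_{h_z}}(E)=c\prod_{j=1}^m(\mu_j+z)^{1/2}.
\end{displaymath}
Both sides are holomorphic on $\C\setminus(-\infty,1]$, so the identity holds at $z=\pm i\epsilon$. As $\epsilon\to0^+$, the right hand side converges uniformly in $E$ to
\begin{displaymath}
c\,(\pm i)^b\,\big|\det Q|_{E^\perp}\big|^{1/2},
\end{displaymath}
where $b$ is the number of negative $\mu_j$. By (F3), this limit is $\Kl_{\phi^\pm}$.

The matrix $J$ of $Q$ satisfies $J^{-1}=J$, so Jacobi's identity for complementary minors gives $|\det Q|_{E^\perp}|=|\det Q|_E|$. Moreover $E^\perp=JE^Q$ and $J\in\OO(p,q)$. Hence $b=q-(k-a)$ if $Q|_E$ has signature $(a,k-a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_klain}]
If $Q$ is definite, there is a single $\kappa_a$, and it is the Klain function of the intrinsic volume. Let $Q$ be indefinite. Then $a$ takes at least two values, and the sequences $i^a$ and $(-i)^a$ form a basis of the solutions of \eqref{eq_recurrence}. By Theorem \ref{thm_gen} and Proposition \ref{prop_pm}, the valuations $\phi^\pm$ span $(\Val_k^{+,-\infty})^G$. So by Proposition \ref{prop_klain}, the Klain functions of even invariant valuations are exactly the sums $\sum c_a\kappa_a$ satisfying \eqref{eq_recurrence}.

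Finally, each $\kappa_a$ represents a $G$-invariant section of the bundle of densities. By (F3), an even generalized valuation with Klain function $\sum c_a\kappa_a$ is therefore automatically $G$-invariant.
\end{proof}

\section{Continuity of invariant valuations}\label{sec_cont}

\begin{Proposition}\label{prop_discont}
If $Q$ is indefinite and $m\geq2$, then $\Val_k^G=0$.
\end{Proposition}

\begin{proof}
Let $\phi\in\Val_k^G$ and $T_\phi=uM$. Fix $\xi_0\in S$ with $Q(\xi_0)=0$. Near $\xi_0$ we have $u=f\circ Q$ with $f\in\mathcal H$. It suffices to show that $f=0$. Indeed, each of the cones used in Subsection \ref{subsec_cases} meets the light cone, so it will follow that $u=0$.

\smallskip
\noindent\emph{Step 1: expressing values of $\phi$ through $f$.} For $K',K,L\in\mathcal K_+$,
\begin{displaymath}
V(K'[m],K,L[k-1])=\frac1n\int_Sh_K\,\mathrm D(D^2h_{K'}[m],D^2h_L[k-1])\,d\xi,
\end{displaymath}
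where $\mathrm D$ is the mixed discriminant on $\xi^\perp$. For a form $B$ on $\xi^\perp$, the function $A\mapsto\mathrm D(A[m],B[k-1])$ is a linear combination of $m\times m$ minors of $A$. So it equals $\ell_B(\Lambda^mA)$ for a linear functional $\ell_B$ on $W_\xi$, which depends smoothly on $(\xi,B)$. Polarizing the second identity in \eqref{eq_pairing}, we get
\begin{equation}\label{eq_value}
\phi(K,L[k-1])=\langle u,h_Kw\rangle_S,\qquad w(\xi)=\tfrac1n\,\ell_{D^2h_L(\xi)}(M(\xi)).
\end{equation}
The left hand side is the polarization of $\phi$, which is continuous in $K$. The function $w$ is smooth and real.

We can choose $L$ so that $w(\xi_0)\neq0$. By Lemma \ref{lem_W}, there are orthonormal $v_1,\dots,v_m\in\xi_0^\perp$ with $M(\xi_0)(v)\neq0$. Let $B_0$ be the orthogonal projection onto the complement of their span in $\xi_0^\perp$. It has rank $k-1$, so $\ell_{B_0}(T)=\binom{n-1}m^{-1}T(v)$. Hence $\ell_B(M(\xi_0))\neq0$ for some positive definite $B$ on $\xi_0^\perp$ close to $B_0$. The ellipsoid with $h_L^2=\langle\xi_0,\bullet\rangle^2+B$ satisfies $D^2h_L(\xi_0)=B$, as required.

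Choose a smooth function $\rho\geq0$ on $S$ with $\rho(\xi_0)>0$. Take its support so small that, near this support, $w$ has constant sign, $Q|_S$ is a submersion and $u=f\circ Q$. The push-forward of $\rho w\,d\xi$ under $Q$ has a density $\beta\in C_c^\infty(\R)$ with $\beta(0)\neq0$, and
\begin{equation}\label{eq_push}
\langle u,\rho w\,(\zeta\circ Q)\rangle_S=\langle f,\beta\zeta\rangle,\qquad\zeta\in C^\infty(\R).
\end{equation}

\smallskip
\noindent\emph{Step 2: test bodies.} Let $\eta\in C_c^\infty(\R)$ be real. Choose a smooth function $\theta_0$ such that $\theta_0''$ has compact support and $\theta_0''\geq|\eta''|$, and put $\theta_1=\theta_0+\eta$. Both functions are convex and have bounded derivative. For $0<\epsilon\leq1$ and $j=0,1$, consider the functions
\begin{displaymath}
g_{j,\epsilon}=\epsilon\,\rho\,\theta_j(Q/\epsilon)
\end{displaymath}
on $S$. They are uniformly bounded. Their spherical Hessians equal
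\begin{displaymath}
\epsilon^{-1}\rho\,\theta_j''(Q/\epsilon)\,dQ\otimes dQ+O(1),
\end{displaymath}
and so are uniformly bounded from below. Hence, for a large constant $C$ independent of $\epsilon$, the function $C+g_{j,\epsilon}$ is the support function of a body $K_{j,\epsilon}\in\mathcal K_+$.

These bodies lie in a fixed ball. The support functions of $K_{1,\epsilon}$ and $K_{0,\epsilon}$ differ by $\epsilon\rho\,\eta(Q/\epsilon)$, so their Hausdorff distance is $O(\epsilon)$. By Blaschke's selection theorem, $\phi(\bullet,L[k-1])$ is uniformly continuous on the bodies in a fixed ball. Thus
\begin{displaymath}
\Delta_\epsilon:=\phi(K_{1,\epsilon},L[k-1])-\phi(K_{0,\epsilon},L[k-1])\longrightarrow0\qquad(\epsilon\to0).
\end{displaymath}
On the other hand, \eqref{eq_value}, \eqref{eq_push} and the homogeneity of $f$ give
\begin{displaymath}
\Delta_\epsilon=\epsilon\,\langle f,\beta(t)\eta(t/\epsilon)\rangle=\epsilon^{2-\lambda}\langle f,\beta(\epsilon t)\eta(t)\rangle=\epsilon^{1-m/2}\big(\beta(0)\langle f,\eta\rangle+o(1)\big).
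\end{displaymath}
Since $m\geq2$ and $\beta(0)\neq0$, this forces $\langle f,\eta\rangle=0$. As $\eta$ was arbitrary, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cont}]
Recall that $\Val_k^G\subset(\Val_k^{-\infty})^G$. If $Q$ is definite, the larger space is spanned by the intrinsic volume, which is continuous. Let $Q$ be indefinite. The case $1\leq k\leq n-2$ is Proposition \ref{prop_discont}. For $k=n-1$, Lemma \ref{lem_area} and Theorem \ref{thm_gen} show that $\Val_{n-1}^G=(\Val_{n-1}^{-\infty})^G$. The statements on parity and on $\OO(p,q)$ then follow from Theorem \ref{thm_gen}.
\end{proof}

\end{document}
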